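# The exact Carathéodory number of sets with convex projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact set in $\mathbb R^n$ is $k$-convex if all its linear images in $\mathbb R^k$ are convex. Bárány and Karasev proved that such a set has Carathéodory number at most $n-k+1$. We show that for $2\le k\le n-1$ the largest possible value is exactly $\lfloor n/k\rfloor+1$. We also determine all tuples $(k_1,\dots,k_m)$ for which the colorful Carathéodory theorem holds for $k_i$-convex color classes. The upper bounds follow from a colorful Carathéodory theorem for faces of prescribed dimensions in arbitrary compact convex sets.

## 1. Introduction

A *compactum* is a nonempty compact subset of $\mathbb R^n$, $n\ge1$. The *join* $A_1*\dots*A_m$ is the set of convex combinations $\sum t_ia_i$ with $a_i\in A_i$; empty factors are omitted. We write $\operatorname{conv}_jA$ for the join of $j$ copies of $A$, and put $\operatorname{conv}_0A=\emptyset$. The *Carathéodory number* $c(X)$ is the least $j$ with $\operatorname{conv}_jX=\operatorname{conv}X$.

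For $0\le k\le n$, a compactum $X$ is *$k$-convex* if $f(X)$ is convex for every linear map $f:\mathbb R^n\to\mathbb R^k$. Equivalently, every affine flat of codimension $k$ that meets $\operatorname{conv}X$ also meets $X$. The same then holds for flats of smaller codimension. Every compactum is $0$-convex, and every connected compactum is $1$-convex.

### Previous results

Fenchel's theorem [7, 9] states that $c(X)\le n$ for every $1$-convex compactum $X\subset\mathbb R^n$. Bárány's colorful Carathéodory theorem [2] states that $0\in X_1*\dots*X_{n+1}$ whenever $0\in\operatorname{conv}X_i$ for all $i$. Bárány and Karasev proved a common generalization.

**Theorem BK** [3, Corollary 2.4 and Theorem 4.3]. *If $X_1,\dots,X_{n-k+1}\subset\mathbb R^n$ are $k$-convex compacta and $0\in\operatorname{conv}X_i$ for all $i$, then $0\in X_1*\dots*X_{n-k+1}$. In particular, $c(X)\le n-k+1$ for every $k$-convex compactum $X$.*

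I know of no later improvement of either statement. The recent work on colorful theorems reviewed in [5] goes in other directions: matroids, cones and constraints.

### New results

**Theorem 1.** *The largest Carathéodory number of a $k$-convex compactum in $\mathbb R^n$ is*
$$
\begin{cases} n, & k=1,\\ \lfloor n/k\rfloor+1, & 2\le k\le n-1,\\ 1,& k=n.\end{cases}
$$
*It is attained by a finite union of polytopes.*

This is strictly smaller than $n-k+1$ whenever $2\le k\le n-2$ and $n\ge5$. For example, two points suffice as soon as $k>n/2$, whereas Theorem BK gives this only for $k\ge n-1$.

The colorful problem also has a complete answer, even with a different degree of convexity for each color. Write $k^+=\max(k,1)$.

**Theorem 2.** *Let $m\ge1$ and $k_1,\dots,k_m\in\{0,\dots,n\}$. Consider the statement:*

> *For all compacta $X_1,\dots,X_m\subset\mathbb R^n$ such that $X_i$ is $k_i$-convex and $0\in\operatorname{conv}X_i$, we have $0\in X_1*\dots*X_m$.*

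*It is true if and only if one of the following holds:*

* (a) $k_1^++\dots+k_m^+\ge n+1$;
* (b) $m=1$ *and* $k_1=n$;
* (c) $m=n$ *and* $k_1=\dots=k_n=1$.

Case (b) is trivial, and case (c) is Theorem BK with $k=1$. What is new is the sufficiency of (a) and the completeness of the list. In particular, $\lfloor n/k\rfloor+1$ colors suffice in Theorem BK for $k\ge1$.

The upper bounds come from the next theorem. A *face* of a compact convex set $K$ is a nonempty convex subset $F\subset K$ that contains every segment of $K$ whose relative interior it meets.

**Theorem 3.** *Let $K_1,\dots,K_m\subset\mathbb R^n$ be compact convex sets containing $0$. Let $k_1,\dots,k_m$ be positive integers with sum at least $n+1$. Then there are faces $F_i$ of $K_i$ such that $\dim F_i\le k_i-1$ and $0\in F_1*\dots*F_m$.*

### Related work and credit

Representations by points of faces were studied by Lawrence and Soltan [11] and, with equal weights, by Dobbins [6]. To my knowledge, the case $K_1=\dots=K_m$ of Theorem 3 was known for polytopes and was conjectured by Soltan in general. For polytopal $\operatorname{conv}X$, that case and Lemma 5 below already give the bound $\lfloor n/k\rfloor+1$.

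The principle behind Lemma 5 comes from the literature on convex projections; see [4]. Lemma 4 is a form of a theorem of Anderson and Klee [1]. Fixed-point proofs of the ordinary colorful theorem appear in [8, 12]. Lemma 8 adapts the "Venetian blind" idea from geometric measure theory. All these lemmas are proved here.

Apart from standard facts, we use Fenchel's theorem, the case $k=1$ of Theorem BK, and Kakutani's theorem [10]. The last says that a set-valued self-map of a nonempty compact convex set in Euclidean space has a fixed point if it has closed graph and nonempty convex values.

## 2. Proof of Theorem 3

For a compact convex set $K$ and $u\in\mathbb R^n$, let $F(K,u)$ be the face of $K$ on which $\langle u,\cdot\rangle$ is maximal. Thus $F(K,0)=K$. The map $u\mapsto F(K,u)$ has closed graph.

**Lemma 4.** *Let $k\ge1$ and let $A$ be a flat of dimension at most $k-1$. For almost every $w\in\mathbb R^n$, we have $\dim F(K,u)\le k-1$ for all $u\in A+w$.*

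*Proof.* We may assume $k\le n$. Let $p_K$ be the nearest-point map onto $K$. The map $g(y)=y-p_K(y)$ is Lipschitz, and $g(u+x)=u$ for all $x\in F(K,u)$.

Suppose $\dim F(K,u)\ge k$. Then the projection of $u+F(K,u)$ to some $k$ coordinates has nonempty interior. So $u+F(K,u)$ meets one of the countably many $(n-k)$-flats $G$ obtained by fixing $k$ coordinates at rational values. Hence $u\in g(G)$.

Every exceptional $w$ therefore lies in one of the sets $\{g(y)-a: y\in G,\ a\in A\}$. Each is a Lipschitz image of a space of dimension at most $n-1$, so it has measure zero. ∎

*Proof of Theorem 3.* Let $B$ be the closed unit ball.

**Step 1: normalization.** A face of a face is a face. We may therefore replace $K_i$ by its face that contains $0$ in its relative interior. If this face is $\{0\}$ for some $i$, take $F_i=\{0\}$ and arbitrary extreme points for the other colors.

Otherwise let $E_i\neq\{0\}$ be the linear span of $K_i$, and let $\pi_i$ be the orthogonal projection onto $E_i$. Choose $0<\rho\le R$ with $\rho B\cap E_i\subset K_i\subset RB$ for all $i$, and put $\delta=\rho/(4R)$. If $e\in E_i$ is a unit vector, $|u-e|\le2\delta$ and $x\in F(K_i,u)$, then
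$$
\langle e,x\rangle\ge\langle u,x\rangle-2\delta R\ge\langle u,\rho e\rangle-2\delta R\ge\rho-4\delta R=0. \tag{1}
$$

**Step 2: compact unions of small faces.** Take a finite $\delta/2$-net in the unit sphere of $E_i$. Apply Lemma 4 to the finitely many flats spanned by at most $k_i$ of its points, and translate the net by a suitable vector of length less than $\delta/2$. We get a finite set $N_i\subset\mathbb R^n$ such that

* every unit vector of $E_i$ is within distance $\delta$ of $N_i$;
* $\dim F(K_i,u)\le k_i-1$ for all $u\in\operatorname{conv}_{k_i}N_i$.

The set
$$
S_i=\bigcup\{F(K_i,u):u\in\operatorname{conv}_{k_i}N_i\}
$$
is compact, and hence so is $J=S_1*\dots*S_m$. It suffices to show that $0\in J$. We fix $\varepsilon>0$ and find $y\in J$ with $|y|\le\varepsilon R$.

**Step 3: a set-valued map.** Triangulate $[-1,1]^n$ by simplices of diameter at most $\varepsilon\delta/2$, and pass to the barycentric subdivision. Label each vertex by the dimension of the simplex of which it is the barycenter. Distribute the $n+1$ labels among $m$ colors so that color $i$ receives at most $k_i$ labels. Then every simplex of the subdivision has at most $k_i$ vertices of color $i$.

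For a vertex $v$ of color $i$, choose $a(v)\in N_i$ within distance $\delta$ of $\pi_iv/|\pi_iv|$. If $\pi_iv=0$, choose $a(v)\in N_i$ arbitrarily. For $p\in B$ with barycentric coordinates $\lambda_v(p)$, put
$$
t_i(p)=\sum_{v\text{ of color }i}\lambda_v(p),\qquad u_i(p)=\sum_{v\text{ of color }i}\lambda_v(p)\,a(v),
$$
and define the Minkowski combination
$$
\Phi(p)=\sum_{i=1}^m t_i(p)\,F(K_i,u_i(p)).
$$
The functions $t_i$ and $u_i$ are continuous. So $\Phi$ has closed graph, and its values are nonempty convex subsets of $RB$. If $t_i(p)>0$, then $u_i(p)/t_i(p)\in\operatorname{conv}_{k_i}N_i$, so $F(K_i,u_i(p))\subset S_i$. Hence $\Phi(p)\subset J$.

We claim that
$$
\langle p,y\rangle\ge-\varepsilon R\qquad\text{for all }p\in B,\ y\in\Phi(p). \tag{2}
$$
It suffices to show $\langle p,x\rangle\ge-\varepsilon R$ when $t_i(p)>0$ and $x\in F(K_i,u_i(p))$. Since $\langle p,x\rangle=\langle\pi_ip,x\rangle$, this is clear if $|\pi_ip|\le\varepsilon$.

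Otherwise put $e=\pi_ip/|\pi_ip|$. Each vertex $v$ with $\lambda_v(p)>0$ has $|v-p|\le\varepsilon\delta/2$. Hence $\pi_iv\ne0$ and
$$
\left|\frac{\pi_iv}{|\pi_iv|}-e\right|\le\frac{2|v-p|}{|\pi_ip|}\le\delta .
$$
Thus $|u_i(p)/t_i(p)-e|\le2\delta$, and (1) gives $\langle p,x\rangle\ge0$. This proves (2).

**Step 4: a fixed point.** Apply Kakutani's theorem to the map $(p,y)\mapsto F(B,-y)\times\Phi(p)$ on $B\times RB$. At a fixed point we have $y\in\Phi(p)\subset J$ and $\langle p,y\rangle=-|y|$. By (2), $|y|\le\varepsilon R$. Since $J$ is compact and does not depend on $\varepsilon$, it contains $0$. ∎

## 3. The upper bounds

**Lemma 5.** *A $k$-convex compactum $X$ contains every face of $K=\operatorname{conv}X$ of dimension at most $k^+-1$.*

*Proof.* Extreme points of $K$ always lie in $X$, so assume $k\ge1$. Let $F$ be a face with $\dim F\le k-1$, and suppose $x\in F\setminus X$. Let $M$ be the flat through $x$ that is orthogonal and complementary to the affine hull of $F$. It has codimension at most $k-1$.

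Since $F\cap M=\{x\}$, the point $x$ is extreme in $K\cap M$. So $x$ does not lie in the compact convex set $\operatorname{conv}(X\cap M)$, which may be empty. Some hyperplane of $M$ through $x$ therefore misses $X$. This is a flat of codimension at most $k$ that meets $K$ but not $X$, a contradiction. ∎

Under condition (a) of Theorem 2, apply Theorem 3 to the sets $\operatorname{conv}X_i$ and the integers $k_i^+$. By Lemma 5 the resulting faces satisfy $F_i\subset X_i$. So (a) is sufficient. The sufficiency of (b) and (c) was noted above.

Now take all $X_i$ equal to $X-p$, where $p\in\operatorname{conv}X$. Since $k(\lfloor n/k\rfloor+1)\ge n+1$, we obtain all the upper bounds in Theorem 1.

## 4. Tools for the lower bounds

We use two simple facts repeatedly. The condition $0\notin A_1*\dots*A_m$ is preserved when each $A_i$ is replaced by the cone $\mathbb R_{>0}A_i$. If the $A_i$ are compact, it is also preserved when they are replaced by sufficiently small neighborhoods.

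For $1\le k\le n-1$, let $\mathcal G_k$ be the compact metric space of linear subspaces of **codimension** $k$. A set *blocks* a family $\mathcal L\subset\mathcal G_k$ if it meets every member of $\mathcal L$.

**Lemma 6.** *Let an open set $U$ block a compact family $\mathcal L$, and let $\eta>0$. Then there are finitely many pairs $(\mathcal L_a,B_a)$ such that:*

* *the $\mathcal L_a$ are nonempty compact families with union $\mathcal L$;*
* *$B_a$ is an open cube that blocks $\mathcal L_a$, and $\overline{B_a}\subset U$;*
* *$\mathcal L_a$ and $B_a$ have diameter less than $\eta$.*

*Proof.* For each $L\in\mathcal L$, take a small cube around a point of $L\cap U$. It blocks a small closed neighborhood of $L$ in $\mathcal L$. Finitely many of these neighborhoods cover $\mathcal L$. ∎

We call such a system an *$\eta$-subdivision* of $(\mathcal L,U)$. In particular, every open blocker contains the closure of a bounded open blocker.

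The next lemma turns blockers into $k$-convex sets.

**Lemma 7.** *Let $P$ be a polytope with $0\in\operatorname{int}P$, and let $S$ be the union of its faces of dimension at most $k-1$. Suppose an open set $U\supset S$ blocks $\mathcal G_k$. Then there is a $k$-convex finite union of polytopes $X\subset\mathbb R_{>0}U$ with $\operatorname{conv}X=P$.*

*Proof.* The open set $\Omega=(\mathbb R_{>0}U)\cap\operatorname{int}P$ blocks $\mathcal G_k$. It contains a blocker $C$ that is a finite union of closed cubes. Choose $0<\varepsilon<1$ with $C+\varepsilon P\subset\Omega$, and put
$$
X=(C+\varepsilon P)\cup\bigcup_{\varepsilon\le\lambda\le1}\lambda S .
$$
Only $k$-convexity needs proof. Let $A$ be a flat of codimension $k$ that meets $P$. If $A$ contains a point $a\in\varepsilon P$, then $A-a\in\mathcal G_k$, so $A$ meets $C+a\subset X$.

Otherwise let $\lambda\in(\varepsilon,1]$ be least such that $A$ meets $\lambda P$. Then $A$ misses the interior of $\lambda P$, so it lies in a supporting hyperplane $H$ of $\lambda P$. Let $x$ be a vertex of $A\cap\lambda P$, and let $F\subset H$ be the face of $\lambda P$ containing $x$ in its relative interior.

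The flat $A$ has codimension $k-1$ in $H$. If $\dim F\ge k$, then $A\cap F$ contains a segment centered at $x$, which is impossible. Thus $x\in\lambda S\subset X$. ∎

We now shrink blockers so as to remove linear dependences. Call subspaces $L$ and $V$ *transversal* if $L+V=\mathbb R^n$. This is an open condition on $L$.

**Lemma 8.** *Let $V$ be a subspace of codimension at least $j$, with quotient map $\pi:\mathbb R^n\to\mathbb R^n/V$. For $i=1,\dots,j$, let an open set $U_i$ block a nonempty compact family $\mathcal L_i$ of subspaces transversal to $V$. Then there are finite sets $Q_i\subset\pi(U_i)$ such that $U_i\cap\pi^{-1}(Q_i)$ blocks $\mathcal L_i$ and every tuple in $Q_1\times\dots\times Q_j$ is linearly independent.*

*Proof.* Suppose $Q_1,\dots,Q_{i-1}$ have been chosen. Let $Z$ be the union of the spans of the tuples in their product, with $Z=\{0\}$ if $i=1$. This is a finite union of proper subspaces of $\mathbb R^n/V$.

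For $L\in\mathcal L_i$, the map $\pi|_L$ is onto. So $\pi(L\cap U_i)$ is a nonempty open set and contains a point $q\notin Z$. By transversality, all subspaces close to $L$ also meet $U_i\cap\pi^{-1}(q)$. By compactness, finitely many such points $q$ serve all of $\mathcal L_i$. They form $Q_i$. ∎

**Lemma 9.** *Let $j\ge1$, and let an open set $U$ block a compact family $\mathcal L$. Let $E\subset\mathbb R^n$, possibly empty, satisfy $0\notin E*\operatorname{conv}_{j-1}U$. Suppose that for any $L_1,\dots,L_j\in\mathcal L$, some subspace $V\supset E$ of codimension at least $j$ is transversal to all the $L_i$. Then $\mathcal L$ has an open blocker $U'\subset U$ with $0\notin E*\operatorname{conv}_jU'$.*

*Proof.* Take an $\eta$-subdivision $(\mathcal L_a,B_a)$ of $(\mathcal L,U)$. By the Lebesgue number lemma on $\mathcal L^j$, we can choose $\eta$ so small that for any $a_1,\dots,a_j$, a single $V$ as in the hypothesis is transversal to all members of $\mathcal L_{a_1},\dots,\mathcal L_{a_j}$.

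Start with $U_a=B_a$, and process the finitely many tuples of distinct indices $(a_1,\dots,a_j)$ one at a time. For each tuple, apply Lemma 8 to the corresponding $V$ and the current sets $U_{a_i}$. Choose open neighborhoods $\widetilde Q_i\supset Q_i$ such that all tuples in $\prod\widetilde Q_i$ are still independent. Replace $U_{a_i}$ by $U_{a_i}\cap\pi^{-1}(\widetilde Q_i)$. Each $U_a$ remains an open blocker of $\mathcal L_a$, and later shrinking preserves the independence already obtained.

At the end put $U'=\bigcup U_a$, and consider points $x_i\in U_{a_i}$, $i=1,\dots,j$. If two indices coincide, the segment between the corresponding points lies in a cube $B_a\subset U$. Then $E*\{x_1\}*\dots*\{x_j\}$ lies in $E*\operatorname{conv}_{j-1}U$, which misses $0$.

If the indices are distinct, the $x_i$ are independent modulo a subspace containing $E$. A vanishing convex combination would then put all its weight on a point of $E$. This is impossible because $0\notin E$. ∎

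**Remark.** Bárány and Karasev derive their bound on $c(X)$ from a separation theorem [3, Theorem 2.1]. For one compactum it says: if $0\notin\operatorname{conv}_dX$, then some linear subspace of dimension $d-1$ misses $X$. Lemma 9 shows that this dimension is optimal for $1\le d\le n-1$. Start with $U=\mathbb R^n$ and $\mathcal L=\mathcal G_{n-d}$, and apply the lemma for $j=1,\dots,d$, with $E=\emptyset$ and $V$ a common complement of the $L_i$. Lemma 6 then gives a compactum $C$ that meets every $d$-dimensional subspace and has $0\notin\operatorname{conv}_dC$. So Theorem 1 cannot be obtained by raising the dimension in that separation theorem.

## 5. Sharpness in Theorem 1

Fix an $n$-simplex $\Delta$ with $0$ in its interior. Any $n$ of its vertices are linearly independent. Let $Y_1$ be its vertex set, and let $Y_j=\operatorname{conv}_jY_1$ be the union of its faces with at most $j$ vertices. Then $Y_i*Y_j=Y_{i+j}$ and $0\notin Y_n$.

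Fix a vertex $v$, and put $T_k=\{v\}*Y_k$ for $1\le k\le n$. The convex hull of $T_k$ is $\Delta$.

We check that $T_k$ is $k$-convex. Let $f:\mathbb R^n\to\mathbb R^k$ be linear and let $q\in f(\Delta)\setminus\{f(v)\}$. The ray from $f(v)$ through $q$ leaves $f(\Delta)$ at a point of a face of dimension at most $k-1$. By Carathéodory's theorem this point lies in $f(Y_k)$. Hence $q\in f(T_k)$.

Since $T_{k_1}*\dots*T_{k_m}\subset Y_{1+k_1+\dots+k_m}$, we have
$$
0\notin T_{k_1}*\dots*T_{k_m}\qquad\text{if }k_1+\dots+k_m\le n-1. \tag{3}
$$
Thus $c(T_k)\ge\lceil n/k\rceil$. This proves sharpness when $k=1$, when $k=n$, and when $k$ does not divide $n$. The next proposition covers the remaining case and completes the proof of Theorem 1.

**Proposition 10.** *Let $n=mk$ with $m,k\ge2$. There is a $k$-convex finite union of polytopes $X$ with $\operatorname{conv}X=\Delta$ and $0\notin\operatorname{conv}_mX$.*

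*Proof.* We construct open blockers $U_1\supset\dots\supset U_m$ of $\mathcal G_k$ such that
$$
0\notin Y_{k(m-j)}*\operatorname{conv}_jU_j. \tag{4}
$$

Let $U_1$ be the complement of the closed cone $-\mathbb R_{\ge0}Y_{n-k}$. Then (4) holds for $j=1$. Also $Y_1\subset U_1$, because $0\notin Y_{n-k+1}$.

Suppose $L\in\mathcal G_k$ misses $U_1$. Then $L$ is covered by the finitely many subspaces spanned by $n-k$ vertices. Since $\dim L=n-k$, it equals one of them. So it contains a vertex, which lies in $U_1$, a contradiction. Hence $U_1$ is a blocker.

Now let $2\le j\le m$. Let $E$ be a face of $\Delta$ with $k(m-j)$ vertices, with $E=\emptyset$ if $j=m$. By induction, $0\notin E*\operatorname{conv}_{j-1}U_{j-1}$. Any $L_1,\dots,L_j\in\mathcal G_k$ have a common complement $V_0$, of dimension $k$. The subspace $V=V_0+\operatorname{span}E$ is transversal to all of them, and
$$
\operatorname{codim}V\ge n-k-k(m-j)=k(j-1)\ge j,
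$$
because $k,j\ge2$. Apply Lemma 9 for each such $E$ in turn. The result is $U_j$.

Let $C\subset U_m$ be a compact blocker of $\mathcal G_k$. By (4) and $0\notin Y_n$, we have $0\notin\operatorname{conv}_m(C\cup Y_k)$. So $0\notin\operatorname{conv}_mU$ for some open $U\supset C\cup Y_k$. Lemma 7 with $P=\Delta$ gives $X$. ∎

## 6. Necessity in Theorem 2

We need two further constructions.

**Proposition 11.** *For $n\ge2$ there is a compact blocker $C\supset Y_1$ of $\mathcal G_1$ with $0\notin Y_1*\operatorname{conv}_{n-1}C$.*

*Proof.* For $j=0,\dots,n-1$ we construct a compact blocker $C_j\supset Y_1$ of $\mathcal G_1$ with $0\notin Y_{n-j}*\operatorname{conv}_jC_j$. Start with $C_0=Y_n$.

Given $C_{j-1}$, choose open sets $U\supset C_{j-1}$ and $N$, with $Y_1\subset N\subset U$, such that
$$
0\notin Y_{n-j}*N*\operatorname{conv}_{j-1}U. \tag{5}
$$
Let $\mathcal L\subset\mathcal G_1$ be the compact family of hyperplanes that miss $N$. None of them contains a vertex of $\Delta$. So for every face $E$ with $n-j\ge1$ vertices, $\operatorname{span}E$ is transversal to all members of $\mathcal L$. This span has codimension $j$.

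Applying Lemma 9 for each such $E$ in turn gives an open blocker $U'\subset U$ of $\mathcal L$ with $0\notin Y_{n-j}*\operatorname{conv}_jU'$. The open set $U'\cup N$ blocks $\mathcal G_1$. Moreover,
$$
0\notin Y_{n-j}*\operatorname{conv}_j(U'\cup N),
$$
since combinations that use a point of $N$ are covered by (5). Let $C_j$ be the union of $Y_1$ and a compact blocker of $\mathcal G_1$ inside $U'\cup N$. Finally take $C=C_{n-1}$. ∎

**Proposition 12.** *Let $2\le k\le n-1$ and $d=n-k$. There are compact blockers $D\supset Y_k$ of $\mathcal G_k$ and $A$ of $\mathcal G_1$ with $0\notin D*\operatorname{conv}_dA$.*

*Proof.* Take $C$ from Proposition 11. Choose a bounded open set $U_0\supset C$ whose closure $W$ satisfies $0\notin Y_1*\operatorname{conv}_{n-1}W$. Since $Y_1\subset W$ and $d+1\le n-1$, we get
$$
0\notin Y_k*\operatorname{conv}_dW,\qquad 0\notin\operatorname{conv}_{d+1}W. \tag{6}
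$$

Let $M\in\mathcal G_k$, so that $\dim M=d$. By (6) and Carathéodory's theorem, $0\notin\operatorname{conv}(W\cap M)$. Hence there is an open half-space $H$, with $0$ on its boundary, such that $M$ meets $H$ and misses the compact set $W\setminus H$. Both conditions are open in $M$. Therefore $\mathcal G_k$ is a finite union of compact families $\mathcal M$, each with a half-space $H$ that has these two properties for all $M\in\mathcal M$.

**Claim.** *Fix such a pair $(\mathcal M,H)$ and $1\le j\le d$. Let $O\subset H$ and $U\subset U_0$ be open blockers of $\mathcal M$ and $\mathcal G_1$ respectively, with $0\notin O*\operatorname{conv}_{j-1}U$. Then these families have open blockers $O'\subset O$ and $U'\subset U$ with $0\notin O'*\operatorname{conv}_jU'$.*

*Proof of the claim.* Consider $(M,x,L_1,\dots,L_j)$ in the compact set $\mathcal M\times(W\setminus H)\times\mathcal G_1^j$. We have $\dim(M+\mathbb Rx)=d+1<n$. So there is a line $V$ through $0$ such that
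$$
\dim(M+\mathbb Rx+V)=d+2,\qquad V\not\subset L_i\quad(i=1,\dots,j). \tag{7}
$$
For fixed $V$, this is an open condition on $\mathcal G_k\times\mathbb R^n\times\mathcal G_1^j$.

Take $\eta$-subdivisions $(\mathcal M_b,O_b)$ of $(\mathcal M,O)$ and $(\mathcal L_a,B_a)$ of $(\mathcal G_1,U)$. If $B_{a_1}\not\subset H$, the product
$$
\mathcal M_b\times B_{a_1}\times\mathcal L_{a_1}\times\dots\times\mathcal L_{a_j}
$$
meets the compact set above. By the Lebesgue number lemma, we can choose $\eta$ so small that on each such product a single line $V$ satisfies (7) throughout.

Start with $U_a=B_a$. Process one at a time all tuples $(b;a_1,\dots,a_j)$ with distinct $a_i$ and $B_{a_1}\not\subset H$, as follows.

1. Apply Lemma 8 to the corresponding line $V$ and the current sets $U_{a_i}$. This gives finite sets $Q_i\subset\pi(U_{a_i})$.

2. For $q\in\prod Q_i$, put $S_q=\pi^{-1}(\operatorname{span}\{q_1,\dots,q_j\})$. This subspace has dimension $j+1\le d+1$, and it contains $V$ and a point of $B_{a_1}$. By (7) it contains no member of $\mathcal M_b$. So the open set $O_b\setminus\bigcup_qS_q$ still blocks $\mathcal M_b$. Replace $O_b$ by a bounded open blocker of $\mathcal M_b$ whose closure lies in this set.

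3. Now $\pi(y),q_1,\dots,q_j$ are independent for all $y\in\overline{O_b}$ and $q_i\in Q_i$. By compactness, this remains true for $q_i$ in small open neighborhoods $\widetilde Q_i\supset Q_i$. Replace $U_{a_i}$ by $U_{a_i}\cap\pi^{-1}(\widetilde Q_i)$.

At the end put $O'=\bigcup O_b$ and $U'=\bigcup U_a$. These are open blockers of $\mathcal M$ and $\mathcal G_1$.

Let $y\in O_b$ and $x_i\in U_{a_i}$. If two of the $a_i$ coincide, then $\operatorname{conv}\{y,x_1,\dots,x_j\}\subset O*\operatorname{conv}_{j-1}U$. If all $B_{a_i}$ lie in $H$, this convex hull lies in $H$. In every other case a reordering of the tuple was processed, so $y,x_1,\dots,x_j$ are linearly independent. In all three cases the convex hull misses $0$. This proves the claim.

For each pair $(\mathcal M,H)$ in turn, start with $O=H$ and apply the claim for $j=1,\dots,d$. Throughout, keep shrinking the same set $U$, which is initially $U_0$. Let $\Omega$ be the union of the resulting sets $O$. Then $\Omega$ blocks $\mathcal G_k$, and the final $U$ satisfies $0\notin\Omega*\operatorname{conv}_dU$.

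Let $A\subset U$ be a compact blocker of $\mathcal G_1$. Let $D$ be the union of $Y_k$ and a compact blocker of $\mathcal G_k$ inside $\Omega$. Using (6) for the points of $Y_k$, we get $0\notin D*\operatorname{conv}_dA$. ∎

*End of the proof of Theorem 2.* Suppose none of (a), (b), (c) holds. If $\sum k_i^+\le n-1$, the sets $X_i=T_{k_i^+}$ are a counterexample by (3).

So assume $\sum k_i^+=n$. Since (c) fails, we may assume $k_1\ne1$. If $m=1$, then the failure of (b) forces $n=1$ and $k_1=0$, and $X_1=\{-1,1\}$ is a counterexample.

Now let $m\ge2$, and put $d=n-k_1^+=\sum_{i\ge2}k_i^+$. If $k_1=0$, let $D=Y_1$ and let $A$ be the set $C$ of Proposition 11. If $k_1\ge2$, take $D$ and $A$ from Proposition 12 with $k=k_1$. In both cases there are open sets $O\supset D$ and $U\supset A$ with
$$
0\notin O*\operatorname{conv}_dU. \tag{8}
$$

There is a $k_1$-convex compactum $X_1\subset\mathbb R_{>0}O$ with $\operatorname{conv}X_1=\Delta$. For $k_1=0$ take $Y_1$, and for $k_1\ge2$ use Lemma 7.

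The open set $U$ meets every hyperplane through $0$, so it has points on both sides of each one. Hence $0\in\operatorname{int}\operatorname{conv}U$, and $U$ contains the vertices of a polytope with $0$ in its interior. Lemma 7 gives a $1$-convex compactum $Z\subset\mathbb R_{>0}U$ with $0\in\operatorname{conv}Z$.

For $1\le k\le n$, the compactum $\operatorname{conv}_kZ$ is $k$-convex. Indeed, for a linear map $f:\mathbb R^n\to\mathbb R^k$ the set $f(Z)$ is $1$-convex, so Fenchel's theorem gives
$$
f(\operatorname{conv}_kZ)=\operatorname{conv}_kf(Z)=\operatorname{conv}f(Z).
$$

Put $X_i=\operatorname{conv}_{k_i^+}Z$ for $i\ge2$. Every $X_i$ is $k_i$-convex and has $0$ in its convex hull. By (8), the join $X_1*\dots*X_m=X_1*\operatorname{conv}_dZ$ does not contain $0$. ∎
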